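\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}

\def\fg{{\mathfrak{g}}}
\def\hg{{\widehat{\fg}}}
\def\hsl{{\widehat{\mathfrak{sl}}_2}}
\def\BC{{\mathbb{C}}}
\def\CM{{\mathcal{M}}}
\def\bpsi{{\boldsymbol{\psi}}}
\def\bphi{{\boldsymbol{\varphi}}}
\def\oY{{\overline{Y}}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[EXTREMAL MONOMIALS VIA RANK ONE]{\Large{\textbf{Extremal monomials via rank one}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of the extremal monomial property of $q$-characters of simple finite-dimensional $U_q(\widehat{\fg})$-modules, which was conjectured by Frenkel-Hernandez and first proved by Negu\c{t} using quiver varieties. Our argument is an induction on length in the Weyl group, based on restriction to $U_q(\hsl)$. It is uniform in $\fg$ and involves no geometry. \end{abstract}

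\def\uppercasenonmath#1{}
\maketitle

\section{Introduction}
\label{sec:intro}

\medskip

\subsection{The setting}
\label{sub:setting}

Fix a complex simple Lie algebra $\fg$, with simple roots $\{\alpha_i\}_{i \in I}$, fundamental weights $\{\omega_i\}_{i \in I}$ and Weyl group $W = \langle s_i \rangle_{i \in I}$. Put
\[
d_i = \frac {(\alpha_i,\alpha_i)}2, \qquad c_{ij} = \frac {(\alpha_i,\alpha_j)}{d_i}, \qquad q_i = q^{d_i}
\]
where the invariant form is scaled to make the $d_i$ coprime positive integers, and $q \in \BC^*$ is not a root of unity. By a \emph{monomial} we mean an element of the free abelian group $\CM$, written multiplicatively, on symbols $\{Y_{i,x}\}_{i \in I, x \in \BC^*}$. The role of the simple roots is played by the monomials
\begin{equation}
\label{eqn:a}
A_{i,x} = Y_{i,xq_i} Y_{i,xq_i^{-1}} \prod_{j \neq i} \prod_{r=1}^{-c_{ji}} Y^{-1}_{j,xq_j^{c_{ji}+2r-1}}
\end{equation}
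For $m,n \in \CM$, we write
\[
m \preceq n \quad \Leftrightarrow \quad mn^{-1} \text{ is a (possibly empty) product of factors } A_{j,x}^{-1}
\]
This relation is transitive and compatible with multiplication.

\medskip

\noindent A monomial is \emph{dominant} if none of its exponents is negative. Dominant monomials $\bpsi$ label the simple finite-dimensional type 1 modules $L(\bpsi)$ over the untwisted quantum affine algebra $U_q(\hg)$ (\cite{CP2}). The $q$-character $\chi_q(L(\bpsi))$ of \cite{FR} is a finite sum of monomials with positive integer coefficients, and we denote by
\[
\CM(\bpsi) \subset \CM
\]
the set of monomials that occur in it. This set contains $\bpsi$, and a theorem of Frenkel-Mukhin (\cite[Theorem 4.1]{FM}, see also \cite[Theorem 3.2]{H}) says that
\begin{equation}
\label{eqn:highest}
m \preceq \bpsi, \qquad \forall m \in \CM(\bpsi)
\end{equation}

\medskip

\subsection{The extremal monomial property}
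\label{sub:property}

For $i \in I$, let $S_i$ be the automorphism of the group $\CM$ given by
\begin{equation}
\label{eqn:s}
S_i(Y_{i,x}) = Y_{i,x} A_{i,xq_i^{-1}}^{-1}, \qquad S_i(Y_{j,x}) = Y_{j,x} \quad \text{for } j \neq i
\end{equation}
These automorphisms satisfy the braid relations (\cite{C}), so $S_w = S_{i_1} \dots S_{i_t}$ does not depend on the reduced word $w = s_{i_1} \dots s_{i_t}$. Our conventions are those of \cite{N}; in the notation of \cite{FH}, one has $S_w = (T_{w^{-1}})^{-1}$. The purpose of this note is to give a simple proof of the following result, which is \cite[Conjecture 4.4]{FH} and the main theorem of \cite{N}.

\medskip

\begin{theorem}
\label{thm:main}

For every dominant monomial $\bpsi$ and every $w \in W$, we have
\begin{equation}
\label{eqn:main}
S_w(m) \preceq \bpsi, \qquad \forall m \in \CM(\bpsi)
\end{equation}

\end{theorem}

\medskip

\noindent For $w=e$ this is \eqref{eqn:highest}. Frenkel-Hernandez (\cite{FH}) settled the simple reflections and the longest element, and showed that the general statement is equivalent to the polynomiality of the eigenvalues of their normalized $X$-series. The only earlier proof for all $w$ that we know of is due to Negu\c{t} (\cite{N}). It starts from the geometric character formula of \cite{HL}, which rests on cluster algebras and quivers with potential (\cite{DWZ}). It then introduces graded quiver varieties for arbitrary $\fg$ and generic stability conditions, and constructs reflection maps between them, extending those of \cite{Na}.

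\medskip

\noindent Like Negu\c{t}, we move along a reduced word one letter at a time, but we work only with monomials. Restriction to $U_{q_i}(\hsl)$ shows that for $m \in \CM(\bpsi)$, the monomial $S_i(m)$ is an element of $\CM(\bpsi)$ times some factors $A_{i,x}^{-1}$. To pass from $w$ to a longer element $ws_i$, it is therefore enough to know that
\begin{equation}
\label{eqn:positivity}
S_w(A_{i,x}^{-1}) \preceq 1, \qquad \forall x \in \BC^*
\end{equation}
This needs no separate computation, because it is contained in the induction hypothesis. Indeed, it is what \eqref{eqn:main} says about a monomial that lies one step below an extremal monomial.

\medskip

\noindent Besides \eqref{eqn:highest} and the $W$-invariance of ordinary characters, the only input from representation theory is the rank one decomposition recalled in Theorem \ref{thm:strings}. The method of studying $q$-characters through this decomposition comes from \cite{FM}, and that of following extremal vectors along a reduced word comes from \cite{C}. Positivity properties of the braid group action akin to \eqref{eqn:positivity} appear in \cite{FuM} and \cite[Theorem 7.8]{GHL}. We do not use them, and we do not claim that \eqref{eqn:positivity} itself is new.

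\medskip

\section{The proof}
\label{sec:proof}

\medskip

\subsection{Weights and shifts}
\label{sub:weights}

Let $\wt$ be the homomorphism from $\CM$ to the weight lattice such that $\wt(Y_{i,x}) = \omega_i$. Formula \eqref{eqn:a} gives $\wt(A_{i,x}) = \alpha_i$. Together with \eqref{eqn:s}, this implies
\begin{equation}
\label{eqn:equivariance}
\wt(S_w(m)) = w(\wt(m)), \qquad \forall w \in W, \ m \in \CM
\end{equation}
Since a non-empty sum of simple roots is non-zero, we also have
\begin{equation}
\label{eqn:equality}
m \preceq n \ \text{ and } \ \wt(m) = \wt(n) \quad \Rightarrow \quad m = n
\end{equation}
Applying $\wt$ to $\chi_q(L(\bpsi))$ yields the character of $L(\bpsi)$ as a $U_q(\fg)$-module (\cite{FR}). In particular, the set $\wt(\CM(\bpsi))$ is $W$-invariant.

\medskip

\noindent For $c \in \BC^*$, let $\tau_c$ be the automorphism $Y_{j,x} \mapsto Y_{j,cx}$ of $\CM$. It sends $A_{j,x}$ to $A_{j,cx}$, so it preserves the relation $\preceq$ and commutes with every $S_w$.

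\medskip

\subsection{The induction}
\label{sub:induction}

The following statement, which concerns a single vertex of the Dynkin diagram, is all that the induction requires.

\medskip

\begin{proposition}
\label{prop:rank one}

Let $\bpsi$ be dominant, $m \in \CM(\bpsi)$ and $i \in I$.

\medskip

\begin{enumerate}[leftmargin=*, label=\emph{(\alph*)}]

\item There exist $n \in \CM(\bpsi)$ and a finite multiset $X$ of elements of $\BC^*$ such that
\[
S_i(m) = n \prod_{x \in X} A_{i,xq_i^{-1}}^{-1}
\]

\item If $(\wt(m),\alpha_i) > 0$, then $mA_{i,y}^{-1} \in \CM(\bpsi)$ for some $y \in \BC^*$.

\end{enumerate}

\end{proposition}

\medskip

\noindent We postpone its proof to Subsection \ref{sub:strings}, and turn to the Theorem.

\medskip

\begin{proof}[Proof of Theorem \ref{thm:main}] We prove \eqref{eqn:main} for all $\bpsi$ at once, by induction on the length $\ell(w)$. The base case is \eqref{eqn:highest}. Suppose that \eqref{eqn:main} holds for a given $w$ and all $\bpsi$, and let $i \in I$ satisfy $\ell(ws_i) = \ell(w)+1$. Then $w(\alpha_i)$ is a positive root and $S_{ws_i} = S_wS_i$. We must prove \eqref{eqn:main} for $ws_i$.

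\medskip

\noindent We first establish \eqref{eqn:positivity}. Consider the dominant monomial $\bphi = \prod_{j \in I} Y_{j,1}$, whose weight is $\rho = \sum_{j \in I} \omega_j$. As $\wt(\CM(\bphi))$ is $W$-invariant, some $m_0 \in \CM(\bphi)$ has weight $w^{-1}(\rho)$. The induction hypothesis gives $S_w(m_0) \preceq \bphi$, and both sides have weight $\rho$ by \eqref{eqn:equivariance}. Hence \eqref{eqn:equality} forces
\begin{equation}
\label{eqn:extremal}
S_w(m_0) = \bphi
\end{equation}
We have $(\wt(m_0),\alpha_i) = (\rho,w(\alpha_i)) > 0$, so Proposition \ref{prop:rank one}(b) provides $y \in \BC^*$ with $m_0A_{i,y}^{-1} \in \CM(\bphi)$. The induction hypothesis for this monomial reads
\[
\bphi \cdot S_w(A_{i,y}^{-1}) = S_w(m_0A_{i,y}^{-1}) \preceq \bphi
\]
Thus $S_w(A_{i,y}^{-1}) \preceq 1$. Applying $\tau_{x/y}$, we obtain \eqref{eqn:positivity} for every $x \in \BC^*$.

\medskip

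\noindent Now take any dominant $\bpsi$ and any $m \in \CM(\bpsi)$, and let $n$ and $X$ be as in Proposition \ref{prop:rank one}(a). Then
\[
S_{ws_i}(m) = S_w(n) \prod_{x \in X} S_w \left(A_{i,xq_i^{-1}}^{-1} \right) \preceq S_w(n) \preceq \bpsi
\]
where the first inequality follows from \eqref{eqn:positivity}, and the second is the induction hypothesis for $n \in \CM(\bpsi)$. \end{proof}

\medskip

\subsection{Strings}
\label{sub:strings}

Fix $i \in I$, and put
\[
\oY_{i,x} = Y_{i,x} A_{i,xq_i}^{-1}
\]
An \emph{$i$-string} is a sum of the form
\begin{equation}
\label{eqn:string}
\sum_{s=0}^k \oY_{i,x_1} \dots \oY_{i,x_s} Y_{i,x_{s+1}} \dots Y_{i,x_k}
\end{equation}
where $k \geq 1$ and $x_1,\dots,x_k \in \BC^*$ is a geometric progression with ratio $q_i^{-2}$. When $\fg = \mathfrak{sl}_2$, these sums are the $q$-characters of the non-trivial simple evaluation modules (\cite[Section 4.1]{FR}). We will use the following standard fact.

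\medskip

\begin{theorem}
\label{thm:strings}

(\cite{CP1, FM, FR, H}) For any dominant $\bpsi$, the $q$-character $\chi_q(L(\bpsi))$ is a finite sum, with positive integer coefficients, of products
\begin{equation}
\label{eqn:product}
z \cdot K_1 \dots K_r
\end{equation}
where $r \geq 0$, each $K_p$ is an $i$-string, and $z$ is a monomial in the $Y_{j,x}^{\pm 1}$ with $j \neq i$.

\end{theorem}

\medskip

\noindent This is the case $J = \{i\}$ of \cite[Proposition 3.9]{H}, which is derived from \cite[Section 3]{FM}. The summands there correspond to the composition factors of $L(\bpsi)$ over the $i$-th subalgebra $U_{q_i}(\hsl)$. Each summand is obtained from the $q$-character of such a factor, written as its highest monomial times a polynomial in the $A_x^{-1}$, by replacing $Y_x$, $A_x$ with $Y_{i,x}$, $A_{i,x}$ and multiplying by a monomial $z$ as above. It has the form \eqref{eqn:product} because simple finite-dimensional type 1 modules over $U_{q_i}(\hsl)$ are tensor products of evaluation modules (\cite{CP1}).

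\medskip

\begin{proof}[Proof of Proposition \ref{prop:rank one}] The monomial $m$ occurs in one of the products \eqref{eqn:product}, which we now fix. There are no minus signs in Theorem \ref{thm:strings} or in \eqref{eqn:string}, so every choice of one term from each of $K_1,\dots,K_r$ gives, after multiplication by $z$, an element of $\CM(\bpsi)$. Fix a choice that gives $m$. It exhibits $m$ as
\[
m = z \prod_{x \in X} Y_{i,x} \prod_{x \in X'} \oY_{i,x}
\]
for certain finite multisets $X$ and $X'$.

\medskip

\noindent (a) Choosing instead the term $s=0$ in every string, we find that
\[
n = z \prod_{x \in X} Y_{i,x} \prod_{x \in X'} Y_{i,x}
\]
belongs to $\CM(\bpsi)$. Only the first two factors of \eqref{eqn:a} are moved by $S_i$, so
\[
S_i(A_{i,xq_i}) = A_{i,xq_i} \cdot A_{i,xq_i}^{-1} A_{i,xq_i^{-1}}^{-1} = A_{i,xq_i^{-1}}^{-1}
\]
Combining this with \eqref{eqn:s}, we get
\[
S_i(z) = z, \qquad S_i(Y_{i,x}) = Y_{i,x} A_{i,xq_i^{-1}}^{-1}, \qquad S_i(\oY_{i,x}) = Y_{i,x}
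\]
and therefore $S_i(m) = n \prod_{x \in X} A_{i,xq_i^{-1}}^{-1}$.

\medskip

\noindent (b) The weights of $z$, $Y_{i,x}$, $\oY_{i,x}$ pair with $\alpha_i$ to $0$, $d_i$, $-d_i$ respectively, so
\[
(\wt(m),\alpha_i) = d_i(|X|-|X'|)
\]
If this number is positive, then $X$ is non-empty. This means that in one of the strings \eqref{eqn:string}, the chosen term has $s<k$. Replace it by the term $s+1$, and keep all the other choices. The resulting element of $\CM(\bpsi)$ is $mA_{i,y}^{-1}$ with $y = x_{s+1}q_i$. \end{proof}

\medskip

\subsection{The braid relations}
\label{sub:braid}

We end by observing that the argument does not depend on the braid relations, and in fact reproves them. Deleting the last letter of a reduced word leaves a reduced word. Hence the induction, read word by word, establishes \eqref{eqn:main} with $S_w$ replaced by $S = S_{i_1} \dots S_{i_t}$ for each reduced word $w = s_{i_1} \dots s_{i_t}$ separately.

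\medskip

\noindent For any dominant $\bpsi$, the set $\CM(\bpsi)$ contains a monomial of weight $w^{-1}(\wt(\bpsi))$, and as in \eqref{eqn:extremal}, $S$ sends every such monomial to $\bpsi$. Thus $S^{-1}(\bpsi)$ is the only element of $\CM(\bpsi)$ of that weight, which is the description of extremal monomials due to \cite{C, CM}. Taking $\bpsi = Y_{j,x}$, we see that the values of $S^{-1}$ on the generators of $\CM$ depend only on $w$, and hence so does $S$.

\bigskip

\end{document}
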